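\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\ka{\varkappa}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\title{\scshape\Large Quasiballistic transport without time averaging for discrete quasiperiodic Schr\"odinger operators in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Schr\"odinger operators on $\Z^d$ with Lipschitz quasiperiodic potentials and Liouville frequencies, we show that a fixed portion of the wave packet lies beyond distance $t^{1-\delta}$, for every phase and at every time in a sequence of windows $[T_k,T_k^{1+\rho}]$. For $d=1$ the hypothesis is $\beta(\alpha)>\frac1\delta\inf_\sigma\gamma$ with $0<\delta<1$, and the constant $1$ cannot be lowered. Haeming obtained a time-averaged bound with a logarithmic loss for $d=1$, $\delta<\frac12$, continuous $\gamma$ and the constant $3$. The proof shows that a perturbation of slope $\eps$ of a periodic operator propagates with the periodic group velocities for times up to $1/\eps$, with losses that are polynomial in the period and independent of the gaps and bandwidths.
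\end{abstract}

\section*{Introduction}

Fix $d,b\ge1$, write $\T=\R/\Z$, and let $f:\T^b\to\R$ be Lipschitz. A frequency is a tuple $\alpha=(\alpha_1,\dots,\alpha_d)$ of points of $\T^b$ for which the points $n\cdot\alpha=\sum_l n_l\alpha_l$, $n\in\Z^d$, are dense in $\T^b$. For a phase $\theta\in\T^b$, consider the operator on $\ell^2(\Z^d)$ given by
\begin{equation}\label{op}
(H_{\alpha,\theta}\psi)(n)=\sum_{|m-n|=1}\psi(m)+f(\theta+n\cdot\alpha)\psi(n).
\end{equation}
Its spectrum $\sigma$ does not depend on $\theta$. A particle released at the origin is found beyond distance $r$ at time $t$ with probability
$$
P_\theta(t,r)=\sum_{|n|>r}|\langle\delta_n,e^{-itH_{\alpha,\theta}}\delta_0\rangle|^2 .
$$
The moments of its position and their Abel averages are, for $p>0$,
$$
\mathcal M_{\theta,p}(t)=\sum_n|n|^p|\langle\delta_n,e^{-itH_{\alpha,\theta}}\delta_0\rangle|^2,\qquad
M_{\theta,p}(T)=\frac2T\int_0^\infty e^{-2t/T}\mathcal M_{\theta,p}(t)\,dt .
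$$

We measure how close the potential is to being periodic by
$$
\eps_q=\max_l\dist(q\alpha_l,0),\qquad \beta_s(\alpha)=\limsup_{q\to\infty}q^{-s}\log(1/\eps_q).
$$
For $d=b=1$, $\beta_1(\alpha)$ is the usual exponent $\beta(\alpha)=\limsup q_m^{-1}\log q_{m+1}$, where $q_m$ are the continued fraction denominators. Let $\mu_\theta$ be the spectral measure of $\delta_0$, let $\mathcal N=\int\mu_\theta\,d\theta$ be the density of states, and put
$$
\gamma(z)=\int\log|z-E|\,d\mathcal N(E),\qquad \gamma_*=\sup_{\theta}\ \inf_{\supp\mu_\theta}\gamma .
$$
For $d=1$, $\gamma$ is the Lyapunov exponent, by the Thouless formula. In every dimension $\gamma$ is upper semicontinuous, and it is nonnegative by Craig -- Simon \cite{CrSi83}. Hence $0\le\gamma_*\le\log(4d+2\|f\|_\infty)$.

The known quantitative lower bounds for Liouville frequencies concern $d=1$. Last \cite{La96} constructed frequencies for which the supercritical almost Mathieu operator, $f(\theta)=2\lambda\cos2\pi\theta$ with $\lambda>1$, is almost ballistic along a sequence of times. Jitomirskaya and Zhang \cite{JiZh22} showed that $\beta(\alpha)>\frac C\delta\min_\sigma\gamma$, with an unspecified $C$, forces the packing dimension of the spectral measure to be at least $1-\delta$. By Guarneri -- Schulz-Baldes \cite{GuSB99}, the same bound follows for the averaged upper transport exponent. The closest result to ours is that of Haeming \cite[Thm 1]{Ha24}: if $d=b=1$, $\gamma$ is continuous, $0<\delta<\frac12$ and $\beta(\alpha)>\frac3\delta\min_\sigma\gamma$, then
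$$
\min_\theta M_{\theta,p}(T_k)>c\,T_k^{(1-\delta)p}/\log^{10}T_k\quad\text{for all }p>0,
$$
along a sequence $T_k\to\infty$.

\begin{thm}\label{main}
Let $H_{\alpha,\theta}$ be as in \eqref{op}, let $0<\delta<1$, and assume that $\beta_d(\alpha)>\frac1\delta\gamma_*$. There are $c,\rho>0$ and $T_k\to\infty$ such that
\begin{equation}\label{escape}
\inf_\theta P_\theta(t,t^{1-\delta})\ge c\qquad\text{for all }k\text{ and all }t\in[T_k,T_k^{1+\rho}].
\end{equation}
Consequently, for these $t$ and every $p>0$,
\begin{equation}\label{moments}
\inf_\theta\mathcal M_{\theta,p}(t)\ge c\,t^{(1-\delta)p},\qquad \inf_\theta M_{\theta,p}(T_k)\ge\tfrac{c}{10}\,T_k^{(1-\delta)p}.
\end{equation}
If $\beta_d(\alpha)>\frac1\delta\max_\sigma\gamma$, then $c$ may be any number in $(0,1)$.

For $d=1$ one has $\gamma_*=\inf_\sigma\gamma$. For $d=b=1$, each of the three bounds becomes false if the factor $\frac1\delta$ in the hypothesis is replaced by $\frac s\delta$ with a constant $s<1$ independent of $\delta$.
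\end{thm}

Thus in the setting of \cite{Ha24} the constant $3$ is lowered to its optimal value. The time average, the logarithm, the continuity assumption and the restriction $\delta<\frac12$ are all removed. As $\delta\to1$, the hypothesis approaches the threshold $\beta(\alpha)>\gamma$ of the sharp form of Gordon's theorem \cite{Go76,AYZ17,JiKa24}. In the opposite direction, Jitomirskaya -- Liu -- Tcheremchantsev \cite{JLT25} bounded the packing dimension by $2(1-\log\lambda/\beta(\alpha))$ for the almost Mathieu operator with $1<\lambda<e^{\beta(\alpha)}$ and typical phase.

For $d\ge2$, Theorem \ref{main} asks for approximations that are exponentially good in the volume $q^d$ of the period cell. Gordon and Nemirovski \cite{GoNe17} excluded eigenvalues under a condition of this kind. De Bi\`evre and Forni \cite{DBFo98} obtained almost ballistic motion in the continuum for a dense $G_\delta$ set of frequencies. Our second theorem shows that approximations which are exponentially good in $q$ already produce quasiballistic transport in every dimension, with a smaller escape probability. Here $\capa$ denotes logarithmic capacity.

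\begin{thm}\label{second}
Let $H_{\alpha,\theta}$ be as in \eqref{op} and let $0<\delta<1$. In each of the following cases there are $c,\rho>0$ and $T_k\to\infty$ such that the stated bound holds for all $t\in[T_k,T_k^{1+\rho}]$.
\begin{enumerate}[(i)]
\item If $\beta_1(\alpha)>\frac1\delta\log\capa\sigma$, then $\int P_\theta(t,t^{1-\delta})\,d\theta\ge c(\log t)^{1-d}$.
\item If $\beta_1(\alpha)>C_0/\delta$, where $C_0$ depends only on $d$ and $\|f\|_\infty$, then $\inf_\theta P_\theta(t,t^{1-\delta})\ge t^{-\delta}$.
\end{enumerate}
\end{thm}

By (ii), $\beta_1(\alpha)=\infty$ implies that the upper transport exponent is $1$, for every $d$, every $\theta$ and every $p>0$. One cannot replace $\beta_1$ in (ii) by $\beta_s$ with $s<1$. Indeed, by Damanik -- Tcheremchantsev \cite{DaTc07}, the averaged moments of a supercritical almost Mathieu operator with $\beta(\alpha)=0$ grow more slowly than any power. The same then holds for the separable sum of $d$ copies of it. We do not know whether, for $d\ge2$, the full conclusion \eqref{escape} follows from a condition on $\beta_1$ alone.

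The overall scheme comes from \cite{La96,Ha24}: prove fast transport for a periodic approximant, then pass to the quasiperiodic operator. In \cite{Ha24} the second step compares the two propagators, at a cost of order $\eps_qt^2$. We compare only the distributions of the position. Theorem \ref{law} shows that, for $t\le q^{-C}/\eps_q$, the position is distributed approximately as $t$ times the group velocity of the approximant. The error is small \emph{relative} to that velocity, which matters because the velocities may be exponentially small.

For periodic operators, the asymptotic velocity is studied in Asch -- Knauf \cite{AsKn98} and Boutet de Monvel -- Sabri \cite{BoSa23}. For isolated bands of a fixed periodic operator with a smooth slow perturbation, see H\"overmann -- Spohn -- Teufel \cite{HST01}. What Theorem \ref{law} adds is uniformity: its constants depend only on the dimension and the period, and polynomially on the latter.

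\section{Time evolution of slowly perturbed periodic operators}\label{sec:law}

In this section and in Section \ref{sec:alg}, $c$ and $C$ denote positive constants that depend only on $d$. Let $\T^d_*=(\R/2\pi\Z)^d$, with normalised Lebesgue measure $d\ka$. We identify $\ell^2(\Z^d;\C^N)$ with $L^2(\T^d_*;\C^N)$ through $\psi\mapsto\sum_xe^{-i\ka\cdot x}\psi(x)$. The position operator has components $X_l=i\partial_l$, and multiplication by $e^{iy\cdot\ka}$ is the shift $(U^y\psi)(x)=\psi(x+y)$.

We consider operators $H=A+W$. The periodic part $A$ is multiplication by a Hermitian $N\times N$ Floquet matrix
\begin{equation}\label{floquet}
A(\ka)=A_0+\sum_{l=1}^d\big(e^{i\ka_l}A_l+e^{-i\ka_l}A_l^*\big).
\end{equation}
The perturbation is $(W\psi)(x)=W(x)\psi(x)$, where the Hermitian matrices $W(x)$ are uniformly bounded and satisfy, for some $\eps>0$,
\begin{equation}\label{slow}
W(0)=0,\qquad\|W(x+e_l)-W(x)\|\le\eps\quad\text{for all }x\text{ and }l .
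\end{equation}
Here $e_1,\dots,e_d$ is the standard basis of $\Z^d$. Since $A$ commutes with the shifts, \eqref{slow} and Duhamel's formula give, for $t\ge0$,
\begin{equation}\label{comm}
\|[W,U^y]\|\le\eps|y|_1,\qquad\|[e^{-itH},U^y]\|\le\eps t|y|_1 .
\end{equation}

Write $A(\ka)=\sum_j\lambda_j(\ka)\Pi_j(\ka)$, where $\lambda_j$ are the distinct eigenvalues and $\Pi_j$ the eigenprojections. Outside a closed null set these are locally analytic (see Section \ref{sec:alg}). The velocity distribution of a unit vector $u\in\C^N$ is the probability measure on $\R^d$ defined by
$$
\nu_u(S)=\int_{\T^d_*}\ \sum_{j:\,\nabla\lambda_j(\ka)\in S}\|\Pi_j(\ka)u\|^2\,d\ka .
$$
The state $\delta_0\otimes u$ corresponds to the constant function $u$ on $\T^d_*$, and we denote it by $u$ as well.

\begin{thm}\label{law}
There is $C=C(d)$ with the following property. Let $H=A+W$ satisfy \eqref{floquet} and \eqref{slow}, and let $u\in\C^N$ be a unit vector. Let $0<\eta\le\frac12$, $R=(2N/\eta)^C$ and $0\le t\le1/(R\eps)$. Then, for every Borel set $S\subset\R^d$,
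$$
\sum_{x\in S^+\cap\Z^d}\|(e^{-itH}u)(x)\|^2\ge\nu_u\{v:tv\in S\}-\eta,\qquad S^+=\bigcup_{y\in S}\{x:|x-y|\le R+\eta|y|\}.
$$
\end{thm}

Since $S$ may be a ball or the complement of a ball, the theorem bounds the spreading both from above and from below.

No polynomial lower bound is available for the differences $\lambda_j-\lambda_k$ or for the velocities. We only need their \emph{logarithmic derivatives}, and these do obey polynomial bounds at most points. This is the content of the next lemma, whose proof is deferred to Section \ref{sec:alg}.

\begin{lemma}\label{alg}
Let $A$ be as in \eqref{floquet}, let $0<\eta\le\frac12$, and let $K=(2N/\eta)^C$ with $C=C(d)\ge1$ sufficiently large. There is a Borel set $\mathcal G\subset\T^d_*$ of measure at least $1-\eta$ such that, for each $\ka_0\in\mathcal G$, the functions $\lambda_j,\Pi_j$ are analytic on the ball $|\ka-\ka_0|\le1/K$ and satisfy there, for all $j,l,m$ and $k\ne j$:
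\begin{enumerate}[(i)]
\item $\|\partial_l\Pi_j\|\le K$ and $\|\partial_l\partial_m\Pi_j\|\le K$;
\item $\lambda_j\ne\lambda_k$ and $|\nabla(\lambda_j-\lambda_k)|\le K|\lambda_j-\lambda_k|$;
\item $|\nabla\partial_l\lambda_j|\le K|\partial_l\lambda_j|$.
\end{enumerate}
\end{lemma}

Note that $N\le K$. For $\ka_0\in\mathcal G$ and a given $j$, put $E=\lambda_j(\ka_0)$ and $v=\nabla\lambda_j(\ka_0)$. By (iii) and Gronwall's inequality, on the ball $|\ka-\ka_0|\le1/K$ we have
\begin{equation}\label{gronwall}
|\nabla\lambda_j|\le e|v|,\qquad|\lambda_j-E|\le e|v||\ka-\ka_0|,\qquad|\nabla\lambda_j-v|\le eK|v||\ka-\ka_0| .
\end{equation}

Fix a smooth $\zeta_0:\R^d\to[0,1]$, supported in the open unit ball and equal to $1$ for $|\ka|\le\frac12$. For $0<h\le1$, let $\chi$ be the positive multiple of $\zeta_0(\ka/h)$ that has norm $1$ in $L^2(\T^d_*)$, and put $\chi_{\ka_0}=\chi(\cdot-\ka_0)$. Then $\|\nabla\chi\|_{L^2}\le C/h$. We first follow a single Bloch wave packet.

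\begin{lemma}\label{packet}
Let $K,\ka_0,j,v$ be as above, let $0<h\le cK^{-3}$ with $c$ sufficiently small, and let $\phi=\chi_{\ka_0}\Pi_ju$. If $0\le\eps t\le h$, there is a vector $\phi_t$ such that
$$
\|e^{-itH}\phi-\phi_t\|\le CKh,\qquad\big\||X-tv|\phi_t\big\|\le C/h+CK^3h\,t|v| .
$$
\end{lemma}

\begin{proof}
\emph{Step 1: modifying $A$ away from $\ka_0$.} The map
$$
\Phi(\ka)=\ka_0+\zeta_0(K(\ka-\ka_0))(\ka-\ka_0)
$$
sends $\T^d_*$ smoothly into the ball of Lemma \ref{alg}, and it is the identity for $|\ka-\ka_0|\le1/(2K)$. Its first derivatives are bounded by $C$ and its second derivatives by $CK$. A tilde over $A$, $\lambda_k$ or $\Pi_k$ denotes composition with $\Phi$. Put $\widetilde H=\widetilde A+W$ and $\phi_s=e^{-is\widetilde H}\phi$. The bounds \eqref{comm} also hold for $\widetilde H$.

Let $\zeta(\ka)=\zeta_0(2K(\ka-\ka_0))$, so that $\zeta\phi=\phi$ and $\zeta A=\zeta\widetilde A$. Its Fourier coefficients satisfy $|\hat\zeta(y)|\le CK^{-d}(1+|y|/K)^{-d-2}$. Therefore \eqref{comm} gives $\|[W,\zeta]\|\le CK\eps$. Moreover,
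$$
H\zeta-\zeta\widetilde H=[W,\zeta]=\widetilde H\zeta-\zeta\widetilde H .
$$
By Duhamel's formula, both $e^{-itH}\phi$ and $\phi_t$ lie within $CK\eps t$ of $\zeta\phi_t$. This proves the first inequality.

\emph{Step 2: correcting the position operator.} Define the matrix functions
$$
G_l=\sum_k(\partial_l\widetilde\Pi_k)\widetilde\Pi_k,\qquad
Q_l=\sum_{k\ne j}\frac{\partial_l(\widetilde\lambda_k-\widetilde\lambda_j)}{\widetilde\lambda_k-\widetilde\lambda_j}\,\widetilde\Pi_k,\qquad
r_l=\partial_l\widetilde\lambda_j-v_l+(E-\widetilde\lambda_j)Q_l .
$$
The first is Kato's adiabatic generator \cite{Ka50}. Differentiating $\widetilde\Pi_k\widetilde\Pi_m=\delta_{km}\widetilde\Pi_k$ shows that $\widetilde\Pi_kG_l=-(\partial_l\widetilde\Pi_k)(1-\widetilde\Pi_k)$, and hence that $[G_l,\widetilde\Pi_k]=\partial_l\widetilde\Pi_k$. It follows that
\begin{equation}\label{decomp}
\partial_l\widetilde A=[G_l,\widetilde A]+\sum_k(\partial_l\widetilde\lambda_k)\widetilde\Pi_k=[G_l,\widetilde A]+v_l+Q_l(\widetilde A-E)+r_l .
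\end{equation}
With $\omega(\ka)=\dist(\ka,\ka_0)$, we have the pointwise bounds
\begin{equation}\label{bounds}
\|G_l\|\le CK^2,\qquad\|\partial_mG_l\|\le CK^3,\qquad\|Q_l\|\le CK,\qquad\|r_l\|\le CK|v|\,\omega .
\end{equation}
The first three follow from parts (i) and (ii) of Lemma \ref{alg} and from $N\le K$. The last follows from \eqref{gronwall}: directly where $\omega\le1/(2K)$, and elsewhere from $|\nabla\widetilde\lambda_j|\le C|v|$ and $|\widetilde\lambda_j-E|\le e|v|/K$.

Let $Y_l=X_l-iG_l$. Since $i[\widetilde H,X_l]=\partial_l\widetilde A$, the identity \eqref{decomp} gives
\begin{equation}\label{heis}
i[\widetilde H,Y_l]-v_l=Q_l(\widetilde H-E)+r_l-Q_lW+[W,G_l].
\end{equation}

\emph{Step 3: integrating in time.} Put $\|\xi\|_*=\|\xi\|+\||X|\xi\|$. The operator $\widetilde H$ is bounded in this norm and $\|\phi\|_*\le C/h$. Thus $s\mapsto\phi_s$ is smooth in this norm, and \eqref{heis} may be applied to $\phi_s$. By \eqref{slow} and \eqref{bounds},
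$$
\|W\xi\|\le C\eps\|\xi\|_*,\qquad\|G_l\xi\|_*\le CK^3\|\xi\|_* .
$$
Conservation of energy and \eqref{gronwall} yield
$$
\|(\widetilde H-E)\phi_s\|=\|(\lambda_j-E+W)\phi\|\le C|v|h+C\eps/h .
$$
By \eqref{comm}, for $0\le s\le t$,
$$
\|\omega\phi_s\|\le C\sum_l\|(U^{e_l}-e^{i\ka_{0,l}})\phi_s\|\le C(h+\eps s)\le Ch .
$$
Inserting these estimates in \eqref{heis}, we obtain
$$
\Big\|\frac d{ds}\,e^{is\widetilde H}(Y_l-sv_l)\phi_s\Big\|\le CK|v|h+CK\eps/h+CK^3\eps\|\phi_s\|_* .
$$
Let $Z=\max_{0\le s\le t}\||X-sv|\phi_s\|<\infty$, so that $\|\phi_s\|_*\le1+t|v|+Z$. We integrate, use $\eps t\le h$ and $\|Y_l-X_l\|\le CK^2$, and sum over $l$. The result is
$$
Z\le C/h+CK^2+CKh\,t|v|+CK^3h(1+t|v|+Z).
$$
As $h\le cK^{-3}$, the term containing $Z$ on the right can be absorbed on the left. This gives the second inequality.
\end{proof}

To combine the packets, we use the fact that packets with different quasimomenta hardly interfere when tested against a slowly varying function of $X$.

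\begin{proof}[Proof of Theorem \ref{law}]
Take $K$ and $\mathcal G$ from Lemma \ref{alg}, with $\eta/2$ in place of $\eta$. Let $h=c\eta^2K^{-4}$ with $c$ small, and choose the constant in the theorem so that $R\ge h^{-2}$. Then $\eps t\le h^2$. We may assume $S\ne\varnothing$. Define
$$
S'=\bigcup_{y\in S}\{x:|x-y|\le R/2+\eta|y|\},\qquad g(x)=\max\big(0,1-2\dist(x,S')/R\big),
$$
so that $1_{S'}\le g\le1_{S^+}$. Put
$$
\mathcal O=e^{itH}g(X)e^{-itH},\qquad\mathcal P=e^{itH}1_{S'}(X)e^{-itH}.
$$
It suffices to bound $\langle u,\mathcal Ou\rangle$ from below.

By \eqref{comm} and the Lipschitz bound on $g$, we have $\|U^{-y}\mathcal OU^y-\mathcal O\|\le4h^2|y|_1$. Expanding $\chi_{\ka_0}=\sum_y\hat\chi(y)e^{-iy\cdot\ka_0}U^y$ gives the localisation formula
$$
\int_{\T^d_*}\chi_{\ka_0}\mathcal O\chi_{\ka_0}\,d\ka_0=\sum_y|\hat\chi(y)|^2U^{-y}\mathcal OU^y .
$$
Here $\sum|\hat\chi(y)|^2=1$ and $\sum|y|_1|\hat\chi(y)|^2\le C/h$, so the right-hand side is within $Ch$ of $\mathcal O$. Since $\mathcal O\ge\mathcal P$ and $\mathcal P$ is an orthogonal projection,
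\begin{equation}\label{ims}
\langle u,\mathcal Ou\rangle\ge\int_{\mathcal G}\|\mathcal P\chi_{\ka_0}u\|^2\,d\ka_0-Ch .
\end{equation}

Fix $\ka_0\in\mathcal G$. The unit vector $\chi_{\ka_0}u$ is the orthogonal sum of at most $K$ packets $\phi^{(j)}=\chi_{\ka_0}\Pi_ju$. Let $\mathcal J$ be the set of $j$ with $t\nabla\lambda_j(\ka_0)\in S$, and let $\xi=\sum_{j\in\mathcal J}\phi^{(j)}$. For $j\in\mathcal J$ and $v=\nabla\lambda_j(\ka_0)$, Lemma \ref{packet} and Chebyshev's inequality give
$$
\|(1-\mathcal P)\phi^{(j)}\|\le CKh+\frac{C/h+CK^3h\,t|v|}{R/2+\eta t|v|}\le\frac{CK^3h}\eta .
$$
Thus $\|(1-\mathcal P)\xi\|\le CK^4h/\eta$. Since $\langle\xi,\chi_{\ka_0}u\rangle=\|\xi\|^2$, we deduce that
$$
\|\mathcal P\chi_{\ka_0}u\|^2\ge2\operatorname{Re}\langle\xi,\mathcal P\chi_{\ka_0}u\rangle-\|\xi\|^2\ge\|\xi\|^2-CK^4h/\eta .
$$
Finally, Lemma \ref{alg}(i) gives $\|\xi\|^2\ge\sum_{j\in\mathcal J}\|\Pi_j(\ka_0)u\|^2-CK^2h$. We insert these bounds in \eqref{ims}. The complement of $\mathcal G$ has measure at most $\eta/2$, so
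$$
\langle u,\mathcal Ou\rangle\ge\nu_u\{v:tv\in S\}-\eta/2-CK^4h/\eta .
$$
The last term is at most $\eta/2$ in absolute value, by the choice of $h$.
\end{proof}

\section{Proof of the theorems}

Let $q\ge3$, $\Lambda=\{0,\dots,q-1\}^d$ and $N=q^d$. Writing $n=qx+m$ with $m\in\Lambda$ identifies $\ell^2(\Z^d)$ with $\ell^2(\Z^d;\C^\Lambda)$. Let $(u_m)_{m\in\Lambda}$ be the standard basis of $\C^\Lambda$.

Let $A$ be the $q\Z^d$-periodic Schr\"odinger operator whose potential agrees on $\Lambda$ with that of $H_{\alpha,\theta}$. Its Floquet matrix $A(\ka)$ describes its action on functions with $\psi(n+qe_l)=e^{i\ka_l}\psi(n)$, and has the form \eqref{floquet} with $\|A_l\|=1$ for $l\ge1$. The difference $W=H_{\alpha,\theta}-A$ satisfies \eqref{slow} with $\eps=L\eps_q$, where $L\ge1$ is a Lipschitz constant for $f$. We write $\nu_{q,\theta,m}$ for the velocity distribution of $u_m$.

\begin{lemma}\label{transfer}
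There is $C=C(d)$ such that, for $0<\eta\le\frac12$, $w>0$, all $\theta$ and all $m\in\Lambda$,
$$
P_{\theta+m\cdot\alpha}(t,tw)\ge\nu_{q,\theta,m}\{|v|\ge w\}-\eta\qquad\text{whenever}\quad\frac{(q/\eta)^C}w\le t\le\frac{(q/\eta)^{-C}}{L\eps_q}.
$$
\end{lemma}

\begin{proof}
Apply Theorem \ref{law} with $u=u_m$ and $S=\{|y|\ge tw\}$. For large $C$, the assumption on $t$ implies $t\le1/(R\eps)$ and $tw>6(R+\sqrt d)$. A site $n$ in a cell $x\in S^+$ then satisfies
$$
|n-m|\ge q(|x|-\sqrt d)\ge3(tw/2-R-\sqrt d)>tw .
$$
Translating by $m$ replaces $\theta$ by $\theta+m\cdot\alpha$.
\end{proof}

It remains to bound the velocities from below. For $d=1$, the next lemma is a counterpart of Haeming's estimate of the bandwidths in terms of the Lyapunov exponent \cite{Ha22}. Its proof is a quantitative form of the argument, going back to Thomas \cite{Th73}, that excludes flat bands.

\begin{lemma}\label{speed}
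Let $a>0$, and let $\varphi:\R\to[0,1]$ be continuous with compact support contained in $\{\gamma<a\}$. Along any sequence $q\to\infty$ with $\eps_q\to0$, uniformly in $\theta$,
$$
\nu_{q,\theta,0}\{|v|\ge e^{-aN}\}\ge\int\varphi\,d\mu_\theta-o(1).
$$
\end{lemma}

\begin{proof}
For every continuous $g$ we have, uniformly in $\theta$ and $\ka$,
\begin{equation}\label{weak}
\langle u_0,g(A(\ka))u_0\rangle-\int g\,d\mu_\theta\to0,\qquad\frac1N\tr g(A(\ka))\to\int g\,d\mathcal N .
\end{equation}
By the Weierstrass theorem it is enough to check this for $g(E)=E^k$. A closed walk of length $k<q$ cannot wind around $(\Z/q\Z)^d$, so
$$
\langle u_m,A(\ka)^ku_m\rangle=\int E^k\,d\mu_{\theta+m\cdot\alpha}+O(\eps_q),
$$
uniformly in $m,\theta,\ka$. Taking $m=0$ gives the first limit. Averaging over $m\in\Lambda$ and using unique ergodicity gives the second.

\emph{An upper bound on the determinant.} Let $I=\supp\varphi$. The continuous functions $\gamma(\cdot+i\tau)$ decrease to $\gamma$ as $\tau\downarrow0$. By compactness there are $\tau>0$ and $a'<a$ with $\max_I\gamma(\cdot+i\tau)<a'$. The functions $\log|E+i\tau-\cdot\,|$, $E\in I$, are locally bounded and equicontinuous. Thus \eqref{weak} gives $|\det(E+i\tau-A(\ka))|\le e^{a'N}$ for large $q$, all $E\in I$ and all $\theta,\ka$. Comparing the factors of the two determinants, we find
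\begin{equation}\label{upper}
|\det(E-A(\ka))|\le\tau^{-1}e^{a'N}\dist(E,\sigma(A(\ka))),\qquad E\in I .
\end{equation}

\emph{A lower bound on the determinant.} Fix $E,\ka_2,\dots,\ka_d$, and put $z=e^{i\ka_1}$ and $D=q^{d-1}$. A permutation of $(\Z/q\Z)^d$ contributes to the determinant only if it moves each site by at most one step. The net number $k$ of sites that it carries from the layer $\{m_1=r\}$ to the layer $\{m_1=r+1\}$ is independent of $r$, and its contribution is proportional to $z^k$. We have $|k|\le D$, and $k=D$ only for the translation by $e_1$. Therefore
\begin{equation}\label{monic}
\det(E-A(\ka))=\pm z^{-D}\prod_{i=1}^{2D}(z-z_i)
\end{equation}
for some $z_i\in\C$.

Take $K$ and $\mathcal G$ from Lemma \ref{alg} with $\eta=1/q$, so that $\log K=O(\log q)$. Let $\ka_0\in\mathcal G$, suppose that $E=\lambda_j(\ka_0)\in I$, and put $v=\nabla\lambda_j(\ka_0)$. Consider the $2D+1$ points $\ka_0+re_1/(DK)$, $r=-D,\dots,D$. The corresponding values of $z$ are more than $1/(2DK)$ apart, so one of them has distance at least $1/(4DK)$ from all the $z_i$. At that point, \eqref{monic}, \eqref{upper} and \eqref{gronwall} give
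$$
(4DK)^{-2D}\le\tau^{-1}e^{a'N+1}|v| .
$$
Since $D\log(4DK)=o(N)$, it follows that $|v|\ge e^{-aN}$ for large $q$. Hence
$$
\nu_{q,\theta,0}\{|v|\ge e^{-aN}\}\ge\int_{\mathcal G}\sum_j\varphi(\lambda_j)\|\Pi_ju_0\|^2\,d\ka\ge\int_{\T^d_*}\langle u_0,\varphi(A(\ka))u_0\rangle\,d\ka-\frac1q,
$$
and \eqref{weak} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $a>\gamma_*\ge0$ and $a_1,a_2$ with $a/\delta<a_1<a_2<\beta_d(\alpha)$. The open set $\{\gamma<a\}\subset\R$ meets $\supp\mu_\theta$ for every $\theta$. Let $\varphi_i\ge0$ be continuous functions, compactly supported in this set and increasing to its indicator. The sets $\{\theta:\int\varphi_i\,d\mu_\theta>0\}$ are open, increase with $i$ and cover $\T^b$. Hence some $\varphi=\varphi_i$ satisfies $\min_\theta\int\varphi\,d\mu_\theta>0$. Let $c>0$ be smaller than this minimum. If $\beta_d(\alpha)>\frac1\delta\max_\sigma\gamma$, we may instead take $a>\max_\sigma\gamma$ and $\varphi=1$ on $\sigma$, and then any $c<1$ is allowed.

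Choose $q_k\to\infty$ with $\eps_{q_k}\le e^{-a_2N_k}$, where $N_k=q_k^d$. Combine Lemma \ref{speed} with Lemma \ref{transfer} for $\eta=1/q_k$ and $w=e^{-aN_k}$. For large $k$ we obtain
\begin{equation}\label{window}
\inf_\theta P_\theta(t,te^{-aN_k})\ge c\qquad\text{for}\quad q_k^{2C}e^{aN_k}\le t\le q_k^{-2C}/(L\eps_{q_k}).
\end{equation}
Set $T_k=e^{aN_k/\delta}$ and $1+\rho=a_1\delta/a$, so that $T_k^{1+\rho}=e^{a_1N_k}$. Because $\delta<1$ and $a_1<a_2$, the range in \eqref{window} contains $[T_k,T_k^{1+\rho}]$ for large $k$. On this interval $te^{-aN_k}=tT_k^{-\delta}\ge t^{1-\delta}$. After discarding finitely many $k$, this proves \eqref{escape}, and we may also assume $T_k^\rho\ge2$.

The first bound in \eqref{moments} follows from $\mathcal M_{\theta,p}(t)\ge r^pP_\theta(t,r)$. For the second, restrict the Abel average to $[T_k,2T_k]$, which has weight $e^{-2}-e^{-4}>\frac1{10}$.

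\emph{The value of $\gamma_*$ for $d=1$.} We show that $\supp\mu_\theta=\sigma$ for every $\theta$. Let $H_\pm$ be the restrictions of $H_{\alpha,\theta}$ to $\{\pm n\ge1\}$, and let $m_\pm$ be the Borel transforms of the spectral measures of their cyclic vectors $\delta_{\pm1}$. The Borel transform of $\mu_\theta$ is
$$
\big(f(\theta)-z-m_+(z)-m_-(z)\big)^{-1}.
$$
Suppose that $\mu_\theta$ vanishes on an open interval $I$. Then $m_++m_-$ continues meromorphically across $I$, with real values there away from its poles. So $H_\pm$ have no essential spectrum in $I$. Neither does $H_{\alpha,\theta}$, which is a finite rank perturbation of $H_-\oplus0\oplus H_+$. All of $\sigma$ is essential spectrum, because the potential is almost periodic. Hence $I\cap\sigma=\varnothing$.

\emph{Optimality for $d=b=1$.} Let $0<s<1$. Choose $\delta\in(s,1)$, a frequency with $0<\beta(\alpha)<\infty$, and $\lambda$ with $\beta(\alpha)<\log\lambda<\delta\beta(\alpha)/s$. For the almost Mathieu operator with $\lambda>1$, we have $\gamma=\log\lambda$ on $\sigma$ \cite{BoJi02}. Thus $\beta(\alpha)>\frac s\delta\inf_\sigma\gamma$. On the other hand, Avila -- You -- Zhou \cite{AYZ17} proved that $\log\lambda>\beta(\alpha)$ implies pure point spectrum for almost every $\theta$. For such a phase,
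$$
\kappa(r)=\sup_tP_\theta(t,r)\to0\qquad(r\to\infty),
$$
which rules out \eqref{escape}. Next, let $0<p\le1$. The ballistic bound $\mathcal M_{\theta,2}(t)\le4t^2$ and the inequalities of Cauchy -- Schwarz and Jensen show that both $\mathcal M_{\theta,p}(T)$ and $M_{\theta,p}(T)$ are at most $r^p+\kappa(r)^{1/2}(2T)^p$. Take $T=T_k$ and $p=y/\log T_k$, let $k\to\infty$, and then let $r\to\infty$. Either bound in \eqref{moments} would give $\frac c{10}e^{(1-\delta)y}\le1$ for all $y>0$, which is impossible.
\end{proof}

For Theorem \ref{second} we need bands whose velocity is only exponentially small in $q$. We use the Fekete -- Szeg\H{o} formula \cite[\S5.5]{Ra95},
$$
\capa\sigma=\lim_{k\to\infty}\big(\min_\Theta\max_\sigma|\Theta|\big)^{1/k},
$$
where $\Theta$ runs over the monic polynomials of degree $k$. Such polynomials satisfy $\langle\delta_{ke_1},\Theta(H_{\alpha,\theta})\delta_0\rangle=1$, so $\capa\sigma\ge1$.

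Part (i) of the next lemma rests on the shortest loops that wind around the discrete torus. These loops were used by Korotyaev -- Saburova \cite{KoSa22} to bound the total bandwidth, and by Abdul-Rahman -- Fillman -- Fischbacher -- Liu \cite{AFFL25} to find the velocities at fixed period and large coupling.

\begin{lemma}\label{fast}
\begin{enumerate}[(i)]
\item Let $a>\log\capa\sigma$. There is $c>0$ such that, if $q$ is large enough and $\eps_q$ is small enough, then for all $\theta$,
$$
\frac1N\sum_{m\in\Lambda}\nu_{q,\theta,m}\{|v|\ge e^{-aq}\}\ge cq^{1-d}.
$$
\item There is $C_1=C_1(d,\|f\|_\infty)\ge1$ such that $\nu_{q,\theta,0}\{|v|\ge e^{-C_1q}\}\ge2e^{-C_1q}$ for all $q\ge3$ and all $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $B=4d+2\|f\|_\infty$.

(i) Choose $a'$ with $\log\capa\sigma<a'<a$. Choose a monic polynomial $\Theta_0$, of some degree $k\ge1$, with $|\Theta_0|<e^{a'k}$ on a neighbourhood of $\sigma$. When $\eps_q$ is small, this neighbourhood contains the spectrum of every $A(\ka)$. Indeed, if $A(\ka)u=\lambda u$ and $r$ is a positive integer, the function $\psi(x)=e^{i\ka\cdot x}1_{|x|_\infty\le r}\,u$ satisfies
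$$
\|(H_{\alpha,\theta}-\lambda)\psi\|\le C(d)\big(r^{-1/2}+L\eps_qr\big)\|\psi\| .
$$

The traces of the powers $A(\ka)^i$, $i<q$, do not depend on $\ka$. The only closed walks of length $q$ that wind around the torus are straight lines, so $\tr A(\ka)^q=\mathrm{const}+2N\sum_l\cos\ka_l$. Let $\Theta$ be monic of degree $q-1$. Differentiating the trace of a primitive of $\Theta$, evaluated at $A(\ka)$, gives for almost every $\ka$
\begin{equation}\label{trace}
\sum_j(\tr\Pi_j)\,\Theta(\lambda_j)\,\partial_1\lambda_j=-2q^{d-1}\sin\ka_1 .
\end{equation}
The exceptional set does not depend on $\Theta$.

Fix a nonexceptional $\ka$ with $|\sin\ka_1|\ge\frac12$, and call $j$ fast if $|\partial_1\lambda_j(\ka)|\ge e^{-aq}$. Choose $0<\tau<\frac12$ with $\tau\log B<a-a'$. Suppose that the number $r$ of fast indices is less than $\tau q$. Write $q-1-r=ik+i'$ with $0\le i'<k$, and apply \eqref{trace} to
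$$
\Theta(E)=E^{i'}\Theta_0(E)^i\prod_{j\text{ fast}}(E-\lambda_j(\ka)).
$$
The fast terms vanish, and we obtain $q^{d-1}\le q^dB^{k+\tau q}e^{(a'-a)q}$. This is false for large $q$. So there are at least $\tau q$ fast indices on a set of $\ka$ of measure $\frac23$. Since $\sum_m\|\Pi_ju_m\|^2=\tr\Pi_j\ge1$, part (i) follows with $c=2\tau/3$.

(ii) We use the top band near $\ka=0$. Here the constants may depend on $d$ and $\|f\|_\infty$. By the Perron -- Frobenius theorem, the largest eigenvalue $E_0$ of $A(0)$ is simple and has a positive unit eigenvector $\Omega$, which we extend periodically. The eigenvalue equation gives $\Omega(m)\le B\,\Omega(n)$ for neighbouring sites. Thus $N^{-1/2}B^{-dq}\le\Omega\le1$.

If $\xi(n+qe_l)=e^{i\ka_l}\xi(n)$, the ground state representation reads
$$
\langle\Omega\xi,(E_0-A(\ka))\Omega\xi\rangle=\sum_{n\in\Lambda}\sum_l\Omega(n)\Omega(n+e_l)|\xi(n+e_l)-\xi(n)|^2 .
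$$
By the min-max principle, the ordered eigenvalues of $E_0-A(\ka)$ are at least $\min\Omega^2$ times the ordered values of $\sum_l4\sin^2\frac{\ka_l+2\pi m_l}{2q}$, $m\in\Lambda$. Hence there is $s=e^{-Cq}\le1$ with three properties:
\begin{itemize}
\item $\Omega(0)\ge s$;
\item the other eigenvalues of $A(0)$ are at most $E_0-s$;
\item the largest eigenvalue $\lambda(\ka)$ of $A(\ka)$ satisfies $\lambda(\ka)\le E_0-s|\ka|^2$ on $[-\pi,\pi]^d$.
\end{itemize}

For complex $\ka$ with $|\ka|\le cs$ we have $\|A(\ka)-A(0)\|\le s/4$. The Riesz integral over $|z-E_0|=s/2$ then extends $\lambda$ and its eigenprojection $\Pi$ holomorphically, with $|\lambda-E_0|\le s/2$ and $\|\Pi\|\le2$. On the ball of half the radius, Cauchy's estimates bound the first derivatives of $\Pi$ by $C/s$ and the third derivatives of $\lambda$ by $C/s^2$. Also $\nabla\lambda(0)=0$. For real $\ka$ with $|\ka|\le c's^3$ and $c'$ small, it follows that $\|\Pi(\ka)u_0\|^2\ge s^2/2$ and
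$$
\ka\cdot\nabla\lambda(\ka)=2(\lambda(\ka)-E_0)+O(s^{-2}|\ka|^3)\le-s|\ka|^2 .
$$
The shell $c's^3/2\le|\ka|\le c's^3$ therefore contributes at least $c''s^{3d+2}$ to $\nu_{q,\theta,0}\{|v|\ge c's^4/2\}$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
(i) Choose $a>\log\capa\sigma\ge0$ and $a/\delta<a_1<a_2<\beta_1(\alpha)$. Choose $q_k\to\infty$ with $\eps_{q_k}\le e^{-a_2q_k}$. Define $T_k$ and $\rho$ by
\begin{equation}\label{times}
T_k=e^{aq_k/\delta},\qquad T_k^{1+\rho}=e^{a_1q_k}.
\end{equation}
For large $k$, Lemma \ref{transfer} applies throughout $[T_k,T_k^{1+\rho}]$ with $w=e^{-aq_k}\ge t^{-\delta}$ and $\eta=q_k^{-d}$. Together with Lemma \ref{fast}(i), it gives, for every $\theta$,
$$
\frac1N\sum_{m\in\Lambda}P_{\theta+m\cdot\alpha}(t,t^{1-\delta})\ge cq_k^{1-d}-q_k^{-d}\ge\frac c2\,q_k^{1-d}.
$$
Now integrate over $\theta$ and use $q_k\le\frac\delta a\log t$.

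(ii) Take $w=\eta=e^{-C_1q}$. The factor $(q/\eta)^C$ in Lemma \ref{transfer} is then at most $e^{C_2q}$, with $C_2=C_2(d,\|f\|_\infty)$. Put $a=C_1+C_2$ and $C_0=2a$. If $\beta_1(\alpha)>C_0/\delta$, we can choose $a_1,a_2$ with $a/\delta<a_1$ and $a_1+C_2<a_2<\beta_1(\alpha)$. Take $q_k\to\infty$ with $\eps_{q_k}\le e^{-a_2q_k}$, and define $T_k,\rho$ by \eqref{times}. For large $k$ and $t\in[T_k,T_k^{1+\rho}]$, Lemmas \ref{transfer} and \ref{fast}(ii) give $P_\theta(t,tw)\ge w$ for all $\theta$. It remains to note that $w\ge T_k^{-\delta}\ge t^{-\delta}$.
\end{proof}

\section{Proof of Lemma \ref{alg}}\label{sec:alg}

The functions in Lemma \ref{alg} are algebraic in $z_l=e^{i\ka_l}$, of degree polynomial in $N$. We show that most real points are far from their complex zeros and singularities, and then bound their logarithmic derivatives in terms of the degree. Discriminants were used by Kr\"uger \cite{Kr11} for the related purpose of separating Floquet eigenvalues.

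Let $\mathcal R=\C[z_1^{\pm1},\dots,z_d^{\pm1}]$ be the ring of trigonometric polynomials. An element has degree at most $p$ if all its exponents lie in $[-p,p]^d$. Polydiscs are taken in the variable $\ka\in\C^d$.

\begin{claim}\label{zerofree}
Let $0\ne F\in\mathcal R$ have degree at most $p$, where $p\ge1$, and let $0<\eta<1$. For all $\ka_0\in\T^d_*$ outside a Borel set of measure at most $\eta$, $F$ has no zeros in the polydisc of radius $c\eta p^{-d-2}$ about $\ka_0$.
\end{claim}

\begin{proof}
A polynomial $Q$ of one variable and of degree at most $2p$ satisfies $|Q'|\le(2p/s)|Q|$ at distance at least $s$ from its roots. So this inequality holds on the unit circle outside a set of measure at most $Cps$. It is trivial if $Q=0$.

Now let $Q=(z_1\cdots z_d)^pF$ and $s=c\eta p^{-d-1}$. Using Fubini's theorem, apply the observation in each variable to each of the at most $(2p+1)^d$ nonzero partial derivatives of $Q$, including $Q$ itself. Outside a set of measure at most $\eta$, we get
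$$
|\partial_z^kQ(z)|\le(2p/s)^{|k|_1}|Q(z)|\quad\text{for every multi-index }k .
$$
At such a point $Q(z)\ne0$, since $Q\ne0$. Taylor's formula gives
$$
|Q(z')-Q(z)|\le(e^{1/2}-1)|Q(z)|<|Q(z)|\qquad\text{for }|z'-z|_1\le s/(4p),
$$
and the claim follows.
\end{proof}

The next claim is a weak form of a classical estimate for multivalent functions; see \cite{Hay94}.

\begin{claim}\label{valent}
Let $g$ be holomorphic and zero-free on a disc in $\C$ with centre $x$ and radius $r$. Suppose that, with finitely many exceptions, it takes each value at most $p$ times, where $p\ge1$. Then $|g'(x)|\le Cp|g(x)|/r$.
\end{claim}

\begin{proof}
By Bloch's theorem, the range of $\log g$ contains a disc of radius $cr|g'(x)/g(x)|$, where $c$ is an absolute constant. Suppose that this radius exceeds $2\pi(p+1)$. For every $w$ near the centre of that disc, the points $w,w+2\pi i,\dots,w+2\pi ip$ are then values of $\log g$. So $g$ takes infinitely many values $e^w$ at least $p+1$ times, a contradiction.
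\end{proof}

\begin{proof}[Proof of Lemma \ref{alg}]
The ring $\mathcal R$ has unique factorisation, so $\det(E-A)\in\mathcal R[E]$ is a product of monic irreducible polynomials. The product of the distinct factors is a monic polynomial of some degree $J\le N$. Its roots $\lambda_1,\dots,\lambda_J$ are the eigenvalues of $A$, and
$$
\mathcal D=\prod_{j\ne k}(\lambda_j-\lambda_k)
$$
is a nonzero element of $\mathcal R$. On a polydisc where $\mathcal D$ has no zeros, the $\lambda_j$ are distinct and holomorphic, and the matrices
$$
\Pi_j=\prod_{k\ne j}\frac{A-\lambda_k}{\lambda_j-\lambda_k}
$$
are holomorphic as well. At the real points of the polydisc, $\Pi_j$ is the orthogonal eigenprojection and its rank is constant. At these points $\tr(\Pi_j\partial_lA)=(\tr\Pi_j)\,\partial_l\lambda_j$.

Let $g_1,\dots,g_M$ list the functions
\begin{equation}\label{list}
\lambda_j-\lambda_k\ \ (j\ne k),\qquad\tr(\Pi_j\partial_lA),\qquad2+(\Pi_j)_{mm'},
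\end{equation}
for all values of the indices. Then $M\le(d+2)N^3$. Both $\mathcal D$ and the products $\mathcal Dg_i$ are polynomials of total degree at most $J(J-1)+1\le N^2$ in the $\lambda_j$ and the entries of $A$ and $\partial_lA$. The product
$$
\Psi(\ka,w)=\prod_{i=1}^M\big(\mathcal D(\ka)w-\mathcal D(\ka)g_i(\ka)\big)
$$
is symmetric in $\lambda_1,\dots,\lambda_J$, so its coefficients as a polynomial in $w$ belong to $\mathcal R$. When all coordinates other than $\ka_m$ are real, the eigenvalues of $A$ and the entries of $A$ and $\partial_lA$ are $O(e^{|\operatorname{Im}\ka_m|})$. Hence these coefficients, and also $\mathcal D$, have degree at most $p=MN^2$.

Let $F$ be the product of $\mathcal D$ and the lowest nonzero coefficient of $\Psi$. Claim \ref{zerofree} provides a set $\mathcal G$ of measure at least $1-\eta$ such that $F$ has no zeros in the polydisc of radius $r=c\eta p^{-d-2}\le1$ about any $\ka_0\in\mathcal G$. Fix such a polydisc. On it, the lowest nonzero coefficient of $\Psi$ equals $\pm\mathcal D^M$ times the product of those $g_i$ that do not vanish identically. Therefore each $g_i$ is either identically zero or zero-free there.

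Take $\ka'$ in the concentric polydisc of radius $r/2$, and vary its $l$-th coordinate over a disc of radius $r/2$. If $w\notin\{g_1(\ka'),\dots,g_M(\ka')\}$, then $\Psi(\cdot,w)$ restricts to a nonzero trigonometric polynomial of one variable and of degree at most $p$. It has at most $2p$ zeros in the disc, so each $g_i$ takes the value $w$ at most $2p$ times there. By Claim \ref{valent}, on the polydisc of radius $r/2$ we have
\begin{equation}\label{logder}
|\partial_lg_i|\le K_0|g_i|,\qquad K_0=Cp/r\ge2/r .
\end{equation}
For the first two families in \eqref{list}, this gives (ii) and (iii) for any $K\ge2dK_0$.

The functions in the third family are bounded by $3$ at $\ka_0$. By \eqref{logder}, they are bounded by $3e$ on the polydisc of radius $1/(dK_0)$. Cauchy's estimates then bound the first and second derivatives of $\Pi_j$ by $CNK_0^2$ on the polydisc of radius $1/(2dK_0)$. So all three assertions hold whenever $K\ge CNK_0^2$. Since $K_0\le CN^{5(d+3)}/\eta$, this is the case for $K=(2N/\eta)^C$ with $C$ large.
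\end{proof}

\end{document}
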